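\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,mathtools,bm,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=cyan}

\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\codepth}{codepth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Poly}{\mathcal{S}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\PS}{\mathbb{P}}
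\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\f}{{\bm{f}}}
\newcommand{\g}{{\bm{g}}}
\newcommand{\bh}{{\bm{h}}}
\newcommand{\x}{{\bm{x}}}
\newcommand{\y}{{\bm{y}}}
\newcommand{\z}{{\bm{z}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\kb}{\overline{k}}
\newcommand{\con}{\subseteq}
\newcommand{\del}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\shift}{{\mathsf{\Sigma}}}
\newcommand{\ot}{\otimes^{\mathsf{L}}}
\newcommand{\xra}{\xrightarrow}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{Construction}[theorem]{Construction}

\theoremstyle{remark}
\newtheorem*{Not}{Notation}
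\newtheorem{Problem}[theorem]{Problem}
\newtheorem{chunk}[theorem]{}

\numberwithin{equation}{section}

\begin{document}

\title[Joins of cohomological supports]{Joins of cohomological supports over derived complete intersections and local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the codimension of the intersection of one cohomological support with an arbitrary translate of another, for DG modules over a derived complete intersection. For the support of a local ring, the symmetry of the tensor square gives a better, sharp, bound. If the ring has codepth $c$ and is not a complete intersection, it follows that each component of its support has codimension at most $c-2$, and that equality forces an embedded deformation of that codimension. We also describe the supports of codimension $c-3$, bound their degree sharply, and determine exactly which curves arise as their linear sections. This extends Pollitz's classification in codepth at most three to every codepth. In codepth four, a cone over any plane curve occurs.
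\end{abstract}

\maketitle

\section*{Introduction}

The subject of this article is the way in which cohomological supports meet their translates. We prove a dimension bound for such intersections, first for pairs of DG modules over a Koszul complex and then, in a sharper form, for a local ring. The second bound imposes strong restrictions on the projective geometry of the support of the ring.

Fix a regular local ring $(Q,\m,k)$, a list $\f=f_1,\ldots,f_n$ in $\m$, and an algebraic closure $\kb$ of $k$. The Koszul complex $E$ on $\f$ is called a \emph{derived complete intersection}. Pollitz \cite{Pol} attached a cohomological support $\VV_E(M,N)$ to each pair of DG $E$-modules with finitely generated homology. We regard it as a closed cone in $\kb{}^n$, so its dimension is the complexity $\cx_E(M,N)$, and we write $\VV_E(M)$ for $\VV_E(M,k)$. Pollitz's intersection formula \cite[Theorems A and 4.3.1]{Pol}, which extends a theorem of Avramov and Buchweitz \cite{SV}, gives
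\[
\VV_E(M,N)=\VV_E(M)\cap\VV_E(N)\quad\text{and}\quad \cx_E(M,N)\geq \cx_EM+\cx_EN-n.
\]
Our first result bounds every component of this intersection, and it continues to hold after one of the supports is translated. For closed cones $X$ and $Y$, their \emph{join} $X+Y$ is the closure of the set of sums $x+y$. The amplitude of a complex $C$ is $\amp C=\sup\h(C)-\inf\h(C)$.

\begin{introthm}\label{tA}
Let $M$ and $N$ be DG $E$-modules with nonzero finitely generated homology. For every $o\in\kb{}^n$, each irreducible component of $\VV_E(M)\cap(o-\VV_E(N))$ has codimension at most $\amp(M\ot_QN)$. Equivalently,
\[
\dim X+\dim Y-\dim(X+Y)\geq n-\amp(M\ot_QN)
\]
for all irreducible components $X$ of $\VV_E(M)$ and $Y$ of $\VV_E(N)$.
\end{introthm}

Joins entered this theory through the work of Dao and Sanders \cite{DS} and of Iyengar, Pollitz and Sanders \cite{IPS}, who used them to describe supports of tensor products. Here the tensor product is used to bound the dimension of the join.

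Now let $R$ be a local ring, with completion $\widehat R=Q/(\f)$, where $\f\con\m^2$ minimally generates $(\f)$. The \emph{support of $R$} is $\VV(R):=\VV_E(\widehat R)$, and the \emph{codepth} of $R$ is $c:=\pd_Q\widehat R$. By \cite[Theorem B]{Pol}, one has $\VV(R)=\{0\}$ precisely when $R$ is a complete intersection. For all other rings set
\[
\kappa:=\begin{cases}c-2&\text{if $R$ is not Gorenstein},\\ c-3&\text{if $R$ is Gorenstein.}\end{cases}
\]
With $M=N=\widehat R$, Theorem \ref{tA} bounds the codimensions by $c$. The central result of the article replaces $c$ by $\kappa$.

\begin{introthm}\label{tB}
Assume $R$ is not a complete intersection. For every $o\in\kb{}^n$, each irreducible component of $\VV(R)\cap(o-\VV(R))$ has codimension at most $\kappa$. Equivalently,
\[
\dim X+\dim Y-\dim(X+Y)\geq n-\kappa
\]
for all irreducible components $X$ and $Y$ of $\VV(R)$, distinct or not.
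\end{introthm}

The closest earlier bound is due to Briggs, Grifo and Pollitz \cite[Theorem A]{BGP}. It gives $\codim\VV(R)\leq c-1$, and so it concerns only the largest component. Theorem \ref{tB} controls every component $X$, and says that $2\codim X\leq\kappa+\codim(X+X)$. For instance, $\codim X\leq c/2-1$ whenever the secant variety of $X$ fills the ambient space. The proof uses the involution of $\widehat R\ot_Q\widehat R$ that exchanges the factors. The symmetry of a tensor square was exploited for other purposes in \cite{BE,Wal}. Our argument has no restriction on the characteristic.

When $c\leq3$, Pollitz \cite[Theorem C]{Pol} showed that $\VV(R)$ is zero, a hyperplane, or all of $\kb{}^n$, and that the hyperplanes come from embedded deformations. His proof is a computation for each class of Tor algebras in \cite{AKM}. Theorem \ref{tB} leads to a structure theorem in every codepth, whose first part specializes to that result.

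\begin{introthm}\label{tC}
Assume $R$ is not a complete intersection.
\begin{enumerate}
\item Every irreducible component of $\VV(R)$ has codimension at most $\kappa$. Some component has codimension $\kappa$ if and only if $Q\to\widehat R$ admits an embedded deformation of codimension $\kappa$, and then $\VV(R)$ is a linear subspace.
\item If $\VV(R)$ has codimension $\kappa-1$ and is not linear, then it is either a hypersurface in a linear subspace of codimension $\kappa-2$, or a union of linear subspaces through a common subspace of codimension $\kappa$.
\item If $\VV(R)$ has codimension $c-3$ and is not linear, then $\deg\VV(R)\leq n-c+1$.
\end{enumerate}
\end{introthm}

Hypersurfaces are understood to be of pure codimension one. Thus, \emph{if $R$ has codepth four, or is Gorenstein of codepth five, then $\VV(R)$ is zero, a linear subspace of codimension two, a hypersurface, or $\kb{}^n$.} For Gorenstein rings of codepth four, whose Tor algebras were classified in \cite{KM}, the list is the same as in codepth three. The last theorem shows that nothing can be removed from parts (2) and (3) for rings that are not Gorenstein.

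\begin{introthm}\label{tD}
Let $k$ be algebraically closed, let $c\geq4$, and let $\Gamma\con\PS^{c-2}_k$ be a reduced curve of degree $d\geq2$, with affine cone $\widehat\Gamma\con k^{c-1}$. The following are equivalent:
\begin{enumerate}
\item There is a local ring $R$ of codepth $c$ with $\VV(R)=\widehat\Gamma\times k^m$ in $k^{c-1+m}$, for some $m$.
\item $\Gamma$ lies in a plane, or is a union of concurrent lines.
\end{enumerate}
When they hold, the least possible value of $m$ is $d$.
\end{introthm}

Supports that are not unions of linear spaces were first found among monomial rings \cite{BGP2,Gin,FFK}. Theorem \ref{tD} shows that irreducible supports of every degree appear already in codepth four. We do not determine which hypersurfaces other than cones over plane curves occur in that codepth; see Problem \ref{problem}.

\section{Cohomological Support}

\subsection{Conventions and Notation}

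Throughout, $(Q,\m,k)$ is a regular local ring and modules over rings are finitely generated. Complexes are graded homologically, and $\D^f(E)$ is the derived category of DG $E$-modules with finitely generated homology. Numbered references to \cite{Pol} follow its arXiv version.

\begin{chunk}\label{c:def}
Let $U$ be a free $Q$-module with basis $\xi_1,\ldots,\xi_n$, equipped with a linear map $\del\colon U\to\m$. Let $E=\Kos(U)$ be its Koszul DG algebra, and set $\ov U:=U\otimes_Q\kb$. Let $\Poly=k[\chi_1,\ldots,\chi_n]$, where the $\chi_i$ are the coordinates dual to the $\xi_i$ and have cohomological degree two.

We recall some facts from \cite{CD2} and \cite[Section 3]{Pol}. Each $M$ in $\D^f(E)$ has a \emph{finite Koszul resolution} $F\simeq M$, that is, a DG $E$-module that is a finite free complex over $Q$. It also has a semiprojective resolution on which $Q[\chi_1,\ldots,\chi_n]$ acts by $E$-linear chain maps. Applying $\Hom_E(-,k)$ to the latter gives
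\begin{equation}\label{e:C}
\Poly\otimes_k\Hom_Q(F,k)\quad\text{with differential}\quad 1\otimes\del+\textstyle\sum_i\chi_i\otimes\xi_i.
\end{equation}
In this way $\Ext_E^*(M,k)$ is a finitely generated graded $\Poly$-module. This structure is natural in $M$, and is compatible with changes of basis in $U$ by \cite[3.4.3]{Pol}. The zero set in $\ov U$ of the annihilator of $\Ext_E^*(M,k)$ is the support $\VV_E(M)$, which we also denote by $\VV_U(M)$. It is contained in $\{0\}$ if and only if $\Ext_E^*(M,k)$ is bounded.
\end{chunk}

\begin{chunk}\label{c:fiber}
For $a\in\ov U$, consider the $\Z/2$-graded vector space
\[
\HH_a(M):=\h(F\otimes_Q\kb,\ \del+a).
\]
It is dual to the homology of the fiber of (\ref{e:C}) at $a$. It defines a $Q$-linear functor on $\D^f(E)$ taking exact triangles to long exact sequences, and
\[
\VV_U(M)=\{a\in\ov U:\HH_a(M)\neq0\};
\]
see \cite[Proposition 2.8]{BGP2}. This description gives the following rules.
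\begin{enumerate}
\item If $\vp\colon U'\to U$ commutes with $\del$, then $\VV_{U'}(M)=\ov\vp{}^{-1}(\VV_U(M))$.
\item $\VV_{U\oplus U'}(M\ot_QM')=\VV_U(M)\times\VV_{U'}(M')$, by the K\"unneth formula.
\item In an exact triangle, the support of each term lies in the union of the other two supports.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{c:base}
There is a flat local map $Q\to Q'$, with $Q'$ complete, such that $Q'/\m Q'=\kb$. Extending scalars along it preserves supports, amplitudes, the numbers $n$ and $c$, and the Gorenstein and complete intersection properties. So in proving statements that involve only these data, we may assume that $Q$ is complete and $k=\kb$.
\end{chunk}

\subsection{Supports of Modules}

If a list $\g=g_1,\ldots,g_r$ in $\m$ annihilates a $Q$-module $M$, we write $\VV_\g(M)\con\kb{}^r$ for the support of $M$ over the Koszul complex on $\g$.

\begin{chunk}\label{c:ann}
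Let $\fb$ be a proper ideal with $\g\con\fb\con\ann M$. Take a Koszul resolution of $M$ with respect to minimal generators of $\fb$. It shows that $\HH_a(M)$ depends only on the element $\sum g_i\otimes a_i$ of $\fb\otimes_Q\kb$. In particular, $\VV_\g(M)$ is unchanged when $\g$ is changed modulo $\m\fb$.

Suppose that $\fb$ is generated by a regular sequence of length $e$, and use the Koszul complex on that sequence to resolve $Q/\fb$. Then $\HH_a(Q/\fb)$ has dimension $2^e$ if $\sum g_i\otimes a_i=0$, and is zero otherwise.
\end{chunk}

\begin{chunk}\label{c:regular}
If $\VV_\g(M)=\{0\}$ for a nonzero module $M$, then $\g$ is a regular sequence \cite[4.2.2]{Pol}. When $\g$ is regular and $P=Q/(\g)$, one has $\VV_\g(M)\con\{0\}$ if and only if $\pd_PM<\infty$. By \ref{c:fiber}(3), a $P$-module and its syzygies have the same support away from the origin.
\end{chunk}

\begin{lemma}\label{l:factor}
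Let $\g$ be a regular sequence and $P=Q/(\g)$. Let $u\in\m$ be a nonzerodivisor on $P$, let $\bh=h_1,\ldots,h_m$ be elements of $Q$, and set $\fa=(\bh)P$. For $a\neq0$ in $\kb{}^r$ and $b\in\kb{}^m$,
\[
(a,b)\in\VV_{\g,u\bh}(P/u\fa)\quad\text{if and only if}\quad a\in\VV_\g(P/\fa).
\]
\end{lemma}
\begin{proof}
Consider the exact sequence
\begin{equation}\label{e:factor}
0\to P/\fa\xra{u}P/u\fa\to P/uP\to0.
\end{equation}
By \ref{c:ann}, applied to $\fb=(\g,u)$, we have $\HH_{(a,b)}(P/uP)=0$. This settles the case $\fa=P$. Otherwise apply \ref{c:ann} to $\fb=(\g,\bh)$. Since $u\bh\con\m\fb$, it gives $\HH_{(a,b)}(P/\fa)\cong\HH_a(P/\fa)$.
\end{proof}

\subsection{Joins and Linear Sections}

In this subsection $k=\kb$.

\begin{chunk}\label{c:join}
Let $V$ and $V'$ be closed cones in $k^n$. For irreducible components $X$ of $V$ and $Y$ of $V'$, set
\[
\delta(X,Y):=\dim X+\dim Y-\dim(X+Y).
\]
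The set $V\cap(o-V')$ is the fiber over $o$ of the addition map $V\times V'\to k^n$. Every component of a fiber of $X\times Y\to X+Y$ has dimension at least $\delta(X,Y)$. Moreover, for general $(a,b)\in X\times Y$, the local dimension of $V\cap(a+b-V')$ at $a$ equals $\delta(X,Y)$. This proves that the two formulations in Theorem \ref{tA} are equivalent, and likewise for Theorem \ref{tB}.
\end{chunk}

\begin{chunk}\label{c:slice}
Let $Z\con k^n$ be closed, and let $L_0$ be a linear subspace such that $a$ is an isolated point of $Z\cap(a+L_0)$. If $\dim L_0\leq r\leq n-\dim_aZ$, then there is a subspace $L\supseteq L_0$ of dimension $r$ such that $a$ is isolated in $Z\cap(a+L)$. Indeed, the linear equations of $a+L_0$ generate an ideal of finite colength in $\mathcal O_{Z,a}$, and hence so do $n-r$ general linear combinations of them.
\end{chunk}

\section{Isolated Lines and Amplitude}

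Throughout this section $k=\kb$.

\subsection{A Factorization Lemma}\label{s:fact}

Let $U'=Q\xi\oplus\Theta$, where $\Theta$ is free of rank $r$ and $\del(\Theta)=0$. Set
\[
E':=\Kos(U')\quad\text{and}\quad E_0:=E'/\Theta E'=\Kos(Q\xi).
\]
Write the ring of operators of $E'$ as $\Poly=k[\chi,t_1,\ldots,t_r]$, where $\chi$ is dual to $\xi$ and the $t_i$ are dual to a basis of $\Theta$. The prime ideal $\p=(t_1,\ldots,t_r)$ defines the line $k\xi$. For $C$ in $\D^f(E')$, set $T(C):=E_0\ot_{E'}C$. By adjunction, we view classes in $\Ext^j_{E'}(C,k)$ as morphisms $T(C)\to\shift^jk$ in $\D(E_0)$.

The next lemma says that classes supported on an isolated line are detected in low homological degrees. Its proof uses Koszul objects, as in \cite{AI}.

\begin{lemma}\label{l:key}
Let $C$ be in $\D^f(E')$, with $\h_i(C)=0$ for $i>s$. If $k\xi$ is an irreducible component of $\VV_{U'}(C)$, then there is a morphism $\gamma\colon T(C)\to T'$ in $\D(E_0)$ with the following properties.
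\begin{enumerate}
\item $\h_i(T')=0$ for $i>s-r$, and $\h_{s-r}(T')\cong\h_s(C)$ as $Q$-modules.
\item There are classes $\alpha\in\Ext^j_{E'}(C,k)$, with $j$ arbitrarily large, that factor through $\gamma$ and satisfy $\sqrt{\ann_\Poly\alpha}=\p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Starting from $C_0=C$, we form exact triangles
\[
\shift^{-2e_i}C_{i-1}\xra{t_i^{e_i}}C_{i-1}\to C_i\to\qquad(1\leq i\leq r)
\]
in $\D^f(E')$, with integers $e_i\geq1$ chosen as follows. Set $\EE_i:=\Ext^*_{E'}(C_i,k)$. Up to shifts, the triangle gives an exact sequence of $\Poly$-modules
\[
\EE_{i-1}\xra{t_i^{e_i}}\EE_{i-1}\to\EE_i\to\EE_{i-1}\xra{t_i^{e_i}}\EE_{i-1}.
\]
Therefore $\VV_{U'}(C_i)\con\VV_{U'}(C_{i-1})\cap\{t_i=0\}$. By induction, $(\EE_{i-1})_\p$ has finite length, and we choose $e_i$ so that $t_i^{e_i}$ annihilates it. Then $(\EE_i)_\p\to(\EE_{i-1})_\p$ is surjective. Set $T':=T(C_r)$, and let $\gamma$ be induced by $C\to C_r$.

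(1) The triangles show that $\h_i(C)\to\h_i(C_r)$ is bijective for $i\geq s$. Let $\Lambda=\Kos(\Theta)$, an exterior algebra with zero differential. As $E'=E_0\otimes_Q\Lambda$, we have $T'\simeq Q\ot_\Lambda C_r$ in $\D(Q)$. The support of $C_r$ lies in $k\xi$, so $\VV_\Theta(C_r)\con\{0\}$ by \ref{c:fiber}(1). Thus
\[
\Ext^*_Q(T',k)\cong\Ext_\Lambda^*(C_r,k)
\]
is bounded. The homology of $T'$ is bounded below and finitely generated in each degree, so $T'$ is perfect over $Q$.

Let $G$ be a semifree resolution of $C_r$ over $\Lambda$. In the filtration
\[
G\supseteq\Theta G\supseteq\cdots\supseteq\Theta^rG\supseteq0,
\]
the quotient $\Theta^iG/\Theta^{i+1}G$ is a sum of $\binom ri$ copies of $\shift^iT'$. It follows that $\h_{m+r}(C_r)\cong\h_m(T')$ for each $m\geq\sup\h(T')$. Taking $m=\sup\h(T')$ gives $\sup\h(T')\leq s-r$. Taking $m=s-r$ then gives the isomorphism.

(2) The map $(\EE_r)_\p\to(\EE_0)_\p$ is surjective and its target is nonzero. So the image of $\EE_r\to\EE_0$ contains a homogeneous class $\beta$ that is nonzero in $(\EE_0)_\p$. Since $(\EE_0)_\p$ has finite length, $g\p^e\beta=0$ for some $e$ and some homogeneous $g\notin\p$. The classes $\alpha=\chi^lg\beta$, for $l\geq0$, have the required properties.
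\end{proof}

\subsection{Pairs of DG Modules}

\begin{Construction}\label{con:slice}
Let $M$ and $N$ be in $\D^f(\Kos(U))$. Fix $a,b\in\ov U$ and a subspace $L\con\ov U$ of dimension $r$. Choose lifts $\tilde a,\tilde b\in U$, and a direct summand $\Theta\con U$ lifting $L$. Set $U':=Q\xi\oplus\Theta$ and define
\[
\vp\colon U'\to U\oplus U\quad\text{by}\quad\vp(\xi)=(\tilde a,\tilde b)\ \text{ and }\ \vp(v)=(v,-v)\text{ for }v\in\Theta.
\]
Equip $U'$ with the differential $\del\vp$. It vanishes on $\Theta$ and sends $\xi$ to $\del(\tilde a+\tilde b)$, so we are in the setting of Section \ref{s:fact}. Regard $C:=M\ot_QN$ as a DG $E'$-module through $\vp$, and set
\[
Z:=\VV_U(M)\cap(a+b-\VV_U(N)).
\]
By \ref{c:fiber}, for $v\in L$ the point $\xi+v$ lies in $\VV_{U'}(C)$ if and only if $a+v\in Z$. Hence \emph{if $a$ is an isolated point of $Z\cap(a+L)$, then $k\xi$ is an irreducible component of $\VV_{U'}(C)$.}
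\end{Construction}

\begin{proof}[Proof of Theorem \ref{tA}]
By \ref{c:base} we may assume $k=\kb$. Let $a$ be a point of $Z=\VV_E(M)\cap(o-\VV_E(N))$, and set $b=o-a$ and $r=n-\dim_aZ$. By \ref{c:slice}, the point $a$ is isolated in $Z\cap(a+L)$ for some $L$ of dimension $r$. Apply Construction \ref{con:slice}, and then Lemma \ref{l:key} with $s=\sup\h(C)$.

The resulting morphism $\gamma$ is nonzero. The homology of its source lies in degrees at least $\inf\h(C)$, and that of its target in degrees at most $s-r$. Since $E_0$ is nonnegatively graded, this forces $\inf\h(C)\leq s-r$. Thus $\dim_aZ\geq n-\amp C$ at every point of $Z$.
\end{proof}

\section{The Support of a Local Ring}

\begin{Not}
In this section and in Sections \ref{s:class} and \ref{s:degree}, the ring $R$ is not a complete intersection. We replace it by its completion $Q/I$, where $I\con\m^2$ is minimally generated by $\f$. Set $V:=\VV(R)=\VV_\f(R)$. Note that $c\geq2$, and that $c\geq3$ when $R$ is Gorenstein.
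\end{Not}

\subsection{Linear Supports}

Following \cite{Pol}, we say that $Q\to R$ \emph{admits an embedded deformation of codimension $q$} if $I$ has a minimal generating set $\bh,\g$ in which $\g$ has length $q$ and is regular on $Q/(\bh)$. In that case $R\simeq\Kos(\g)\ot_QQ/(\bh)$ is perfect over $\Kos(\g)$. So $V$ meets a $q$-dimensional subspace only at the origin, and $\codim V\geq q$.

The lifting argument in the next proof is well known; compare \cite{Asy}. The field $k$ is arbitrary here.

\begin{lemma}\label{l:linear}
If $V$ is a linear subspace of codimension $q$, then $q\leq\kappa$. If $q=\kappa$, then $Q\to R$ admits an embedded deformation of codimension $\kappa$.
\end{lemma}
\begin{proof}
Some coordinate subspace is complementary to $V$. After reordering, $\g=f_1,\ldots,f_q$ therefore satisfies $\VV_\g(R)=\{0\}$. By \ref{c:regular}, the sequence $\g$ is regular, and $R$ has finite projective dimension over $P=Q/(\g)$. This dimension is $c-q$, by the Auslander--Buchsbaum formula.

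If $c-q\leq1$, then $IP$ is zero or generated by a nonzerodivisor. If $c-q=2$ and $R$ is Gorenstein, then $IP$ has grade two and two generators. In either case $R$ would be a complete intersection. Hence $q\leq\kappa$.

Suppose $q=\kappa$. If $R$ is not Gorenstein, then by the Hilbert--Burch theorem \cite[1.4.17]{BH} its minimal resolution over $P$ is built from a matrix and a fixed multiple of its signed maximal minors. If $R$ is Gorenstein, then by \cite{BE} the resolution is built from an alternating matrix and its submaximal Pfaffians. Lift the matrix and the multiplier to $Q$, keeping the matrix alternating in the second case. The same formulas define a finite free complex $G$ over $Q$ such that $G\otimes_QP$ is the minimal resolution of $R$.

Nakayama's lemma, applied to one $g_i$ at a time, shows that $G$ is acyclic and that $\g$ is regular on $\h_0(G)$. Finally, $\h_0(G)=Q/(\bh)$ for a list $\bh$ of length $n-q$ with $I=(\bh,\g)$.
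\end{proof}

\subsection{The Symmetry of the Tensor Square}

In this subsection $k=\kb$.

\begin{chunk}\label{c:swap}
Take $M=N$ in Construction \ref{con:slice}, and suppose that $b-a$ is a nonzero element of $L$. Choose the lifts so that $\theta:=\tilde b-\tilde a$ lies in $\Theta$. Define an involution $\sigma$ of $U'$ by
\[
\sigma(\xi)=\xi+\theta\quad\text{and}\quad\sigma(v)=-v\ \text{ for }v\in\Theta.
\]
Under $\vp$ it corresponds to exchanging the summands of $U\oplus U$. It extends to an automorphism of $E'$ that induces the identity on $E_0$.

Represent $C$ by $F\otimes_QF$, where $F$ is a finite Koszul resolution of $M$. The \emph{swap} $x\otimes y\mapsto(-1)^{|x||y|}y\otimes x$ is a $\sigma$-semilinear automorphism of $C$. Lift it to a $\sigma$-semilinear chain map on a semifree resolution $G$ of $C$ over $E'$. The lift induces an $E_0$-linear endomorphism $\sigma_T$ of $T(C)=G/\Theta G$.

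The map $\alpha\mapsto\alpha\sigma_T$ is the automorphism of $\Ext_{E'}^*(C,k)$ induced by $\sigma$ and the swap. By \ref{c:def}, it is semilinear for the change of coordinates defined by $\sigma$. So if $\Poly\alpha$ has support $k\xi$, then $\Poly(\alpha\sigma_T)$ has support $k\sigma(\xi)$. These two lines are distinct because $a\neq b$. Consequently, every class $\alpha$ from Lemma \ref{l:key}(2) satisfies
\begin{equation}\label{e:nonzero}
\alpha\circ(1+\sigma_T)\neq0\quad\text{and}\quad\alpha\circ(1-\sigma_T)\neq0.
\end{equation}

If $M$ is a module, then $F$ and $G$ can be taken in nonnegative degrees, and then $\Theta G$ lies in positive degrees. So $\h_i(C)\to\h_i(T(C))$ is bijective for $i=0$ and surjective for $i=1$. These maps intertwine the swap with $\sigma_T$.
\end{chunk}

\begin{chunk}\label{c:plane}
For the next two propositions, fix $o\in k^n\smallsetminus V$ and a point $a$ of $Z:=V\cap(o-V)$. Set $b=o-a$. The vectors $a$ and $b$ lie in the cone $V$ and their sum does not, so they span a plane $\Pi$. The set $V\cap\Pi$ is a finite union of lines, none of which contains $o$. It follows that $Z\cap\Pi$ is finite.
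\end{chunk}

\begin{proposition}\label{p:general}
One has $\dim_aZ\geq n-c+2$.
\end{proposition}
\begin{proof}
Suppose not, and set $r=c-1$. By \ref{c:plane} and \ref{c:slice}, there is a subspace $L$ of dimension $r$, containing $b-a$, such that $a$ is isolated in $Z\cap(a+L)$. Apply \ref{c:swap} with $M=R$, and Lemma \ref{l:key} with $s=c$. Writing $T=T(C)$, we obtain a morphism $\gamma\colon T\to T'$ with $\h_i(T')=0$ for $i>1$. It therefore factors through the truncation $T\to\tau_{\leq1}T$.

Let $e\in F_0$ lift $1\in R$. The module $\h_1(C)=\Tor_1^Q(R,R)\cong I/I^2$ is generated by the classes of the cycles $\xi_ie\otimes e-e\otimes\xi_ie$, so the swap acts on it by $-1$. By \ref{c:swap}, the map $1+\sigma_T$ is zero on $\h_1(T)$, and $\h_0(T)=R$. Now consider the natural triangle
\[
\shift\h_1(T)\to\tau_{\leq1}T\to R\to
\]
in $\D(E_0)$. The endomorphism of $\tau_{\leq1}T$ induced by $1+\sigma_T$ vanishes on $\shift\h_1(T)$, and so it factors through $R$. Hence $\gamma\circ(1+\sigma_T)$ factors through $R$.

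By (\ref{e:nonzero}), it follows that $\Ext^j_{E_0}(R,k)\neq0$ for arbitrarily large $j$. But $E_0$ is the Koszul complex on $\del(\tilde a+\tilde b)$, and $a+b=o$ is not in $V$. So \ref{c:fiber}(1) shows that $\Ext^*_{E_0}(R,k)$ is bounded, which is a contradiction.
\end{proof}

For a Gorenstein ring we run the argument on the rank two module provided by Serre's construction.

\begin{proposition}\label{p:gor}
If $R$ is Gorenstein and $c\geq4$, then $\dim_aZ\geq n-c+3$.
\end{proposition}
\begin{proof}
Suppose not, and set $r=c-2\geq2$. By \ref{c:plane} and \ref{c:slice}, there is a subspace $L\supseteq\Pi$ of dimension $r$ such that $a$ is isolated in $Z\cap L$. As $\height I=c$, prime avoidance lifts a basis of $L\con I/\m I$ to a regular sequence $\g$ in $I$. Set $P=Q/(\g)$ and $J=IP$.

The module $\Ext^i_P(R,P)$ is isomorphic to $R$ for $i=2$ and is zero otherwise. A generator of $\Ext_P^1(J,P)\cong R$ defines an exact sequence
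\[
0\to P\to K\to J\to0
\]
with $\Ext_P^{>0}(K,P)=0$. Thus $K$ is maximal Cohen--Macaulay over $P$, and $\pd_QK=r$. Moreover $\VV_\g(K)=\VV_\g(R)$, which we identify with $V\cap L$.

On the open set $O=\Spec P\smallsetminus\Spec R$, the sequence trivializes $\bigwedge^2K$. Any $P$-module $H$ with $\grade(J,H)\geq2$ is its own module of sections over $O$. Taking $H=P$, we extend the trivialization to a map $\bigwedge^2K\to P$. It then follows that
\begin{equation}\label{e:det}
\text{every map }\textstyle\bigwedge^2K\to H\text{ with }\grade(J,H)\geq2\text{ factors through }P.
\end{equation}

Apply \ref{c:swap} to $M=K$ over the Koszul complex on $\g$, so that $\ov U=L$, and apply Lemma \ref{l:key} with $s=r$. Then $\h_i(T')=0$ for $i>0$, and so $\gamma$ factors as
\[
T(C)\to\h_0(T(C))=K\otimes_PK\xra{\gamma_0}\h_0(T')\to T'.
\]
The lemma also gives
\[
\h_0(T')\cong\Tor_r^Q(K,K)\cong\Hom_P(\Ext^r_Q(K,Q),K).
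\]
Since $\grade(J,K)=2$, this is a $P$-module on which $J$ has grade at least two. The pairing $(x,y)\mapsto\gamma_0(x\otimes y-y\otimes x)$ is alternating. So (\ref{e:det}) shows that $\gamma\circ(1-\sigma_T)$ factors through $P$ in $\D(E_0)$. However, $\Ext^*_{E_0}(P,k)$ is bounded, because $o\neq0$ and $\VV_\g(P)=\{0\}$. This contradicts (\ref{e:nonzero}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
We may assume $k=\kb$. If $R$ is Gorenstein and $c=3$, then $V=k^n$ by \cite[Example 5.3.3]{Pol}, and there is nothing to prove. In the other cases, let $X$ and $Y$ be components of $V$.

If $X+Y\not\con V$, then $a+b\notin V$ for general $(a,b)\in X\times Y$. Propositions \ref{p:general} and \ref{p:gor}, together with \ref{c:join}, give $\delta(X,Y)\geq n-\kappa$.

Suppose $X+Y\con V$. The join is irreducible and contains both $X$ and $Y$, so $X=Y=X+X$. Thus $X$ is linear and $\delta(X,X)=\dim X$. If $V$ has another component $X'$, then $X+X'\not\con V$, and so $\dim X\geq\delta(X,X')\geq n-\kappa$. If $V=X$, apply Lemma \ref{l:linear}.
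\end{proof}

\section{Supports of Large Codimension}

\subsection{Classification}\label{s:class}

The following is a form of Palatini's classical lemma on secant varieties. We include a proof that is valid in all characteristics.

\begin{lemma}\label{l:pal}
Let $X$ and $Y$ be irreducible closed cones of dimension $e$ over $\kb$. If $\dim(X+Y)=e+1$, then $X+Y$ is a linear subspace.
\end{lemma}
\begin{proof}
For a closed cone $W$, the \emph{vertex} $\{v:W+\kb v=W\}$ is a linear subspace contained in $W$. As $X+Y\neq X$, a general $y\in Y$ is not in the vertex of $X$. For such $y$, comparing dimensions gives $X+\kb y=X+Y$, and so $y$ is in the vertex of $X+Y$. That vertex therefore contains $Y$, and by symmetry it contains $X$. Hence it equals $X+Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}(1) and (2)]
(1) For each component $X$, Theorem \ref{tB} gives $\dim X\geq\delta(X,X)\geq n-\kappa$. Suppose $\dim X=n-\kappa$. For each component $Y$, the theorem then gives $\dim(X+Y)\leq\dim Y$, so $X\con X+Y=Y$. Thus $V=X=X+X$ is linear, and Lemma \ref{l:linear} provides the embedded deformation. The converse was noted before that lemma.

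(2) By (1), all components of $V$ have dimension $e=n-\kappa+1$. By Theorem \ref{tB}, the join of any two has dimension at most $e+1$. So Lemma \ref{l:pal} shows that any two distinct components span a linear space of dimension $e+1$, and that a nonlinear component does so by itself. If there is a nonlinear component, its span therefore contains $V$.

Assume that all components are linear, so that any two of them meet in dimension $e-1$. Fix distinct components $X_1$ and $X_2$, and set $A=X_1\cap X_2$ and $B=X_1+X_2$. A component that does not contain $A$ is spanned by its intersections with $X_1$ and $X_2$, and so lies in $B$. Suppose there are components $X_3\not\supseteq A$ and $X_4\not\con B$. Then $X_3\con B$ and $X_4\cap B=A$. Hence $X_3\cap X_4=X_3\cap A$ has dimension less than $e-1$, which is impossible. So either all components contain $A$, or all lie in $B$.
\end{proof}

\subsection{A Bound on the Degree}\label{s:degree}

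\begin{chunk}\label{c:tools}
We need three known results.
\begin{enumerate}
\item In a noetherian local ring, a nonzero ideal of finite projective dimension has the form $u\fa$, where $u$ is a nonzerodivisor and $\fa$ is the unit ideal or has grade at least two \cite{Mac}.
\item Let $K$ be a maximal Cohen--Macaulay module over a complete local complete intersection. If its support is a union of closed cones $V_1$ and $V_2$ with $V_1\cap V_2=\{0\}$, then $K=K_1\oplus K_2$, where $K_i$ has support $V_i$ \cite[Theorem 3.1]{Ber}.
\item If the supports of maximal Cohen--Macaulay modules $N$ and $N'$ over a complete intersection $P$ meet only at the origin, then $\Ext^{>0}_P(N,N')=0$; see \cite[Theorem 5.6]{SV} and \cite[Theorem 4.2]{AY}.
\end{enumerate}
\end{chunk}

\begin{proof}[Proof of Theorem \ref{tC}(3)]
We may assume that $Q$ is complete and $k=\kb$. Set $r=c-2$ and $d=\deg V$. By part (1), the cone $V$ is equidimensional, so $d\geq2$. Choose subspaces $L_1\subset L$ of dimensions $r-1$ and $r$ such that $V\cap L_1=\{0\}$ and $V\cap L$ consists of $d$ lines.

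We first show that $\height I\geq r+1$. Lift a basis of $L_1$ to $g_1,\ldots,g_{r-1}$ in $I$. By \ref{c:regular}, this sequence is regular and $R$ has finite projective dimension over $P_1=Q/(g_1,\ldots,g_{r-1})$. Write $IP_1=u\fa$ as in \ref{c:tools}(1), and suppose that $u$ is not a unit. Then $I$ has a minimal generating set of the form $g_1,\ldots,g_{r-1},u\bh$. As $\fa\cong IP_1$, the module $P_1/\fa$ has finite projective dimension over $P_1$. Lemma \ref{l:factor} now places $V$ inside the linear space $0\times k^{n-r+1}$. That space has the same dimension as $V$, and $V$ is not linear, so this is impossible. Thus $u$ is a unit, and $IP_1$ has grade at least two, as claimed.

We may therefore extend our sequence to a regular sequence $\g$ in $I$ that lifts a basis of $L$. Set $P=Q/(\g)$ and $J=IP$. The ideal $J$ has positive height and $n-r$ generators, so there is an exact sequence
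\[
0\to K\to P^{n-r}\to J\to0
\]
in which $K$ is free of rank $n-r-1=n-c+1$ at each minimal prime of $P$. Since $\depth R=\dim P-2$, the module $K$ is maximal Cohen--Macaulay. Its support is $V\cap L$. By \ref{c:tools}(2), we have $K=K_1\oplus\cdots\oplus K_d$, where the supports of the $K_i$ are the $d$ lines. It suffices to show that the rank of each $K_i$ is the same at all minimal primes. That rank is then positive, and so $d\leq n-c+1$.

Suppose that the rank of $K_1$, say, is not constant, and set $K'=K_2\oplus\cdots\oplus K_d$. A Cohen--Macaulay local ring is connected in codimension one \cite{Har}. So some prime $\q$ of height one contains two minimal primes at which the ranks of $K_1$ differ. The ranks of $K'$ differ there too, so neither $(K_1)_\q$ nor $K'_\q$ is free. Choose maximal Cohen--Macaulay $P$-modules $N$ and $N'$ with first syzygies $K_1$ and $K'$. By \ref{c:tools}(3), we have $\Ext_P^{>0}(N,N')=0$.

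Let $N_0$ and $N_0'$ be obtained from $N_\q$ and $N'_\q$ by removing maximal free summands; both are nonzero. The ring $P_\q$ is Gorenstein of dimension one. The modules $J_\q$ and $N_\q\oplus N'_\q$ are maximal Cohen--Macaulay over it and have a common first syzygy, so they are isomorphic up to free summands. Free summands cancel over a local ring, so $N_0\oplus N_0'$ is a direct summand of $J_\q$.

As $J$ has rank one, no minimal prime lies in the supports of both $N_0$ and $N_0'$. Hence $\Hom_{P_\q}(N_0,N_0')=0$. We conclude that $\Ext^i_{P_\q}(N_0,N_0')=0$ for all $i$, which is impossible for nonzero modules over a local ring.
\end{proof}

\subsection{Realizing Curves}

In this subsection $k$ is algebraically closed, and $Q$ is a polynomial ring over $k$ localized at the origin. The two constructions below produce ideals in complete intersections, and the following lemma turns these into rings.

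\begin{lemma}\label{l:cone}
Let $\g\con\m^2$ be a regular sequence of length $r$, and set $P=Q/(\g)$. Let $\fa$ be a proper ideal of $P$, minimally generated by $m$ elements, such that $X:=\VV_\g(P/\fa)$ is not $\{0\}$. Then there is a local ring $R$ with
\[
\VV(R)=X\times k^m\con k^{r+m}\quad\text{and}\quad\codepth R\leq\max\{\pd_Q(P/\fa),r+1\}.
\]
\end{lemma}
\begin{proof}
Let $\bh$ lift a minimal generating set of $\fa$. Adjoin a variable $w$ to $Q$, and let $R$ be the quotient by $(\g,w\bh)$. These elements lie in the square of the maximal ideal. They are minimal generators, as one sees by reducing first modulo $w$ and then modulo $\g$. By Lemma \ref{l:factor}, the sets $\VV(R)$ and $X\times k^m$ agree outside $0\times k^m$. Since $\VV(R)$ is closed and $X\neq\{0\}$, they are equal. The bound on the codepth follows from (\ref{e:factor}).
\end{proof}

\begin{proposition}\label{p:plane}
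Let $\Phi$ be a squarefree form of degree $d\geq2$ in three variables. There is a local ring $R$ of codepth at most four with $\VV(R)=\{\Phi=0\}\times k^d$ in $k^{3+d}$.
\end{proposition}
\begin{proof}
It is classical that $\Phi(\x)=\det A(\x)$ for a $d\times d$ matrix $A(\x)=\sum x_iA_i$ of linear forms; see \cite{Bea}. For irreducible $\Phi$, such a matrix presents a twist of the direct image of a line bundle without cohomology on the normalization of the curve. In general one takes a block sum.

Let $Q$ have variables $\x,\y,\z$, three of each. Let $\f=\x\times\y$ be the list of signed $2\times2$ minors of the matrix with rows $\x$ and $\y$. Set $B=Q/(\f)$ and $\omega=(x_1,y_1)B$. The ring $B$ is a domain with $\pd_QB=2$. For $p\in k^3$, multiplication by $(p\cdot\x)/x_1=(p\cdot\y)/y_1$ defines a map
\[
\mu_p\colon\omega\to B
\]
that depends linearly on $p$. Suppose $p\neq0$, and choose $v\in k^3$ with $p\cdot v=1$. For all $a\in k^3$,
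\[
a\cdot\f\equiv(p\cdot a)(v\cdot\f)\pmod{\m(p\cdot\x,\ p\cdot\y)}.
\]
Thus $\mu_p$ is injective, and its cokernel is the complete intersection $Q/(p\cdot\x,p\cdot\y,v\cdot\f)$ of codimension three. In particular, $\pd_Q\omega\leq2$.

\smallskip
\noindent\textbf{Claim}: For each nonzero $a\in k^3$, there is an isomorphism $\psi\colon\HH_a(\omega)\to\HH_a(B)$ with $\HH_a(\mu_p)=(p\cdot a)\psi$ for all $p$.
\smallskip

By \ref{c:ann}, the space $\HH_a(\coker\mu_p)$ is zero when $p\cdot a\neq0$, so $\HH_a(\mu_p)$ is then an isomorphism. The minimal resolution $F$ of $B$ has ranks $1,3,2$. It is a DG algebra, and hence a Koszul resolution. Multiplication by $a$ is nonzero on $F_0\otimes_Qk$, and therefore
\[
\dim\HH_a(\omega)=\dim\HH_a(B)\leq4.
\]
When $p\cdot a=0$ and $p\neq0$, the long exact sequence and \ref{c:ann} give
\[
8=\dim\HH_a(\coker\mu_p)=\dim\HH_a(\omega)+\dim\HH_a(B)-2\rank\HH_a(\mu_p).
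\]
So $\HH_a(\mu_p)=0$ for such $p$, and the claim follows by linearity.

Let $e_1,e_2,e_3$ be the standard basis of $k^3$, and let $J$ be the cokernel of
\[
\textstyle\sum_iA_i\otimes\mu_{e_i}=A(\x)/x_1=A(\y)/y_1\colon\ \omega^d\to B^d.
\]
This map is injective, so $\pd_QJ\leq3$. By the claim, $\HH_a$ takes it to $A(a)\otimes\psi$. Hence $\VV_\f(J)=\{\Phi=0\}$. The module $J$ is minimally generated by $d$ elements. It is annihilated by $\Phi(\x)$, because the image of the map contains the columns of $A(\x)$.

Set $\g=\f+\Phi(\x)\z$. Where $\Phi(\x)\neq0$, the equations $\g=0$ determine $\z$. Where $\Phi(\x)=0$, they define a divisor in $\Spec B$. So $\g$ is a regular sequence, and $J$ is a maximal Cohen--Macaulay module over $P=Q/(\g)$. By \ref{c:ann}, we have $\VV_\g(J)=\VV_\f(J)$.

Let $\q$ be an associated prime of $J$. It has height one in $B$, so it omits some $x_i$ or $y_i$. Suppose $x_i\notin\q$; the other case is symmetric. Then $\mu_{e_i}$ is an isomorphism at $\q$, and $B_\q$ is a localization of the polynomial ring $k[\x,y_i,\z]$. The length of $J_\q$ is the order of $\det A(\x)=\Phi(\x)$ in this discrete valuation ring. It equals one, since $\Phi$ is squarefree. Thus $J_\q$ embeds in $P_\q$.

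It follows that $J$ embeds in the total ring of fractions of $P$. Clearing denominators, $J$ is isomorphic to an ideal $\fa$ of $P$, which is proper because $J$ is not free. Now $\pd_Q(P/\fa)\leq4$ and $\VV_\g(P/\fa)=\{\Phi=0\}$, so Lemma \ref{l:cone} applies.
\end{proof}

\begin{proposition}\label{p:lines}
Let $X\con k^r$ be a union of $d\geq2$ distinct lines $kp_1,\ldots,kp_d$. There is a local ring $R$ of codepth at most $r+2$ with $\VV(R)=X\times k^m$ in $k^{r+m}$, for some $m\leq d+1$.
\end{proposition}
\begin{proof}
Take variables $u_i,s_i$ for $1\leq i\leq d$. For $A\con\{1,\ldots,d\}$, set
\[
W_A:=\{v\in k^r:p_i\cdot v=0\text{ for all }i\in A\},
\]
and fix a basis of this space. Consider the triples $(A,\nu,v)$ in which $v$ is in that basis and $\nu$ is a product of one of $u_i,s_i$ for each $i\notin A$. Take a further variable $z_{A,\nu,v}$ for each triple, let $Q$ have all of these variables, and set
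\[
\g:=\sum_{(A,\nu,v)}\nu\,z_{A,\nu,v}^2\,v\ \in Q^r.
\]
Then $\g\con\m^2$, and $p_i\cdot\g\in\m(u_i,s_i)$ for each $i$.

Stratify the $(u,s)$-space by the set $A=\{i:u_i=s_i=0\}$. Over a point of the stratum $A$, the vector $\g$ is a linear function of the squares $z^2$ with image $W_A$. So the equations $\g=0$ have codimension at least $r-|A|$ in the fiber. The stratum has codimension $2|A|$. For $i\neq j$, it has codimension at least $|A|$ inside $\{u_i=s_j=0\}$. For $i\in A$, it has codimension $2|A|-2$ inside $\{u_i=s_i=0\}$. We conclude that:
\begin{enumerate}[(a)]
\item $\g$ is regular on $Q$, and on $Q/(u_i,s_j)$ for $i\neq j$.
\item $D_i:=Q/(u_i,s_i,\g)$ is a complete intersection of codimension $r+1$.
\end{enumerate}
By (b) and \ref{c:ann}, we have $\VV_\g(D_i)=kp_i$. Set $P=Q/(\g)$.

Define monomials
\[
q_i:=u_1\cdots u_{i-1}s_{i+1}\cdots s_d\quad\text{and}\quad h_j:=u_1\cdots u_js_{j+1}\cdots s_d
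\]
for $1\leq i\leq d$ and $0\leq j\leq d$. The zero set of the $q_i$ is the union of the spaces $\{u_i=s_j=0\}$ with $i<j$. Up to sign, the $q_i$ are the maximal minors of the bidiagonal matrix of the relations $u_iq_i=s_{i+1}q_{i+1}$. By the Hilbert--Burch theorem, $B:=Q/(q_1,\ldots,q_d)$ is Cohen--Macaulay of codimension two, and these relations generate all syzygies of the $q_i$. Since $u_iq_i=h_i$ and $s_iq_i=h_{i-1}$, there is an exact sequence
\[
0\to\bigoplus_{i=1}^dQ/(u_i,s_i)\to Q/(h_0,\ldots,h_d)\to B\to0.
\]
By (a), the sequence $\g$ is regular on $B$. With $\fa=(h_0,\ldots,h_d)P$, we therefore get an exact sequence
\[
0\to\bigoplus_{i=1}^dD_i\to P/\fa\to B/\g B\to0
\]
in which $\pd_P(B/\g B)=2$. Thus $\VV_\g(P/\fa)=X$ and $\pd_Q(P/\fa)\leq r+2$. Now apply Lemma \ref{l:cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tD}]
The cone $\widehat\Gamma\times k^m$ has codimension $c-3$ and degree $d$, and it is not linear. By Theorem \ref{tC}(1), a ring with this support has codepth at least $c$, and it is not Gorenstein if its codepth equals $c$. So when (1) holds, Theorem \ref{tC}(2) gives (2), and Theorem \ref{tC}(3) gives $m\geq d$.

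Assume (2). It now suffices to find a ring of codepth at most $c$ whose support is $\widehat\Gamma\times k^m$ with $m\leq d$. If $\Gamma$ lies in a plane, take the ring from Proposition \ref{p:plane} and adjoin $c-4$ variables, each with square zero. This raises the codepth by $c-4$. By \ref{c:fiber}(2), it multiplies the support by the origin of $k^{c-4}$. If $\Gamma$ is a union of concurrent lines, then in suitable coordinates $\widehat\Gamma=X\times k$, where $X$ is a union of $d$ lines in $k^{c-2}$. In this case apply Proposition \ref{p:lines} with $r=c-2$.
\end{proof}

Theorem \ref{tD} determines the curve sections of supports of codimension $c-3$, but not the supports themselves. For example, the edge ideal of a hexagon defines a ring of codepth four whose support is the cubic $\chi_1\chi_3\chi_5+\chi_2\chi_4\chi_6=0$ in $k^6$; see \cite{BGP2,Gin,FFK}. This cubic attains the bound in Theorem \ref{tC}(3), and it is not a cone over a plane curve. We leave the following open.

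\begin{Problem}\label{problem}
Determine the conical hypersurfaces $X\con k^r$, for $r\geq4$, such that $X\times k^m$ is the support of a local ring of codepth four for some $m$.
\end{Problem}

\end{document}
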